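\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Global existence for the 2-D Ericksen--Leslie system]{A short proof of global existence for the 2-D Ericksen--Leslie system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of M.~Wang and W.~Wang: the planar Ericksen--Leslie system, with Leslie stress and arbitrary positive Frank constants, has a global weak solution which is smooth except at finitely many times, and whose singular points are the points of energy concentration. We write the system as a parabolic system without constraint. One linear estimate then gives existence in the energy space, smoothness, and local regularity.
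\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ericksen--Leslie system}

In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is an incompressible fluid carrying a field of unit vectors. For planar flows, the velocity $v(x,t)\in\R^2$ and the director $n(x,t)\in\Sp$, where $x\in\R^2$, satisfy
\begin{equation}\label{EL}
\left\{
\begin{aligned}
&\rho(v_t+v\cdot\na v)+\na p=\nu\Delta v+\na\cdot(\sigma^L+\sigma^E),\\
&\na\cdot v=0,\\
&n\times(h-\gamma_1N-\gamma_2Dn)=0.
\end{aligned}\right.
\end{equation}
Here $\rho,\nu>0$; in the notation of \cite{WW}, $\rho=Re/(1-\gamma)$ and $\nu=\gamma/(1-\gamma)$. We sum over repeated indices and write $(\na v)_{ij}=\pa_iv^j$ and $(\na\cdot\sigma)^j=\pa_i\sigma_{ij}$. Planar vectors and $2\times2$ matrices are padded with zeros when necessary, and only the upper $2\times2$ block of a stress enters \eqref{EL}. The symmetric and antisymmetric parts of $\na v$ are $D$ and $\Omega$, and $N=n_t+v\cdot\na n+\Omega n$. The Leslie stress is
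\[
\sigma^L=\alpha_1(n\cdot Dn)\,n\otimes n+\alpha_2\,n\otimes N+\alpha_3\,N\otimes n+\alpha_4D+\alpha_5\,n\otimes Dn+\alpha_6\,Dn\otimes n .
\]

Let $k_1,k_2,k_3>0$ be the Frank constants and $a=\min\{k_1,k_2,k_3\}$. As in \cite{HX,WW}, the Oseen--Frank density is taken in the form $W(n,\na n)=a|\na n|^2+V(n,\na n)$, where
\[
V=(k_1-a)(\dv n)^2+(k_2-a)|n\times\curl n|^2+(k_3-a)(n\cdot\curl n)^2 .
\]
Writing $W=W(y,\xi)$ with $\xi=(\xi_1,\xi_2)\in(\R^3)^2$, the molecular field and the Ericksen stress are
\[
h=\pa_i\big(W_{\xi_i}(n,\na n)\big)-W_y(n,\na n),\qquad \sigma^E_{ij}=-W_{\xi_i}(n,\na n)\cdot\pa_jn .
\]
This form of $W$ fixes the saddle-splay constant $k_4$, with no loss of generality. That term is a multiple of the Jacobian of $(n^1,n^2)$, so it leaves $h$ unchanged and alters only the pressure.

The coefficients are assumed to satisfy
\begin{equation}\label{parodi}
\gamma_1=\alpha_3-\alpha_2>0,\qquad \gamma_2=\alpha_6-\alpha_5=\alpha_2+\alpha_3 .
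\end{equation}
With $\beta_1=\alpha_1+\gamma_2^2/\gamma_1$, $\beta_2=\alpha_4$ and $\beta_3=\alpha_5+\alpha_6-\gamma_2^2/\gamma_1$, we also assume
\begin{equation}\label{beta}
\beta_2\ge0,\qquad \min\{\beta_1,0\}+2\beta_2+\beta_3\ge0 .
\end{equation}
These are the planar hypotheses of \cite{WW}, where the sign $\gamma_1>0$ is implicit in the dissipation law.

\subsection{Main result}

The model for existence results of this kind is Struwe's theorem \cite{St} on the harmonic map flow from a surface. Lin, Lin and Wang \cite{LLW} and Hong \cite{Ho} carried it over to the simplified system, which has equal Frank constants and no Leslie stress. Hong and Xin \cite{HX} allowed unequal constants. The Leslie stress was included by Huang, Lin and Wang \cite{HLW}, for equal constants and under conditions stronger than \eqref{beta}, and by M.~Wang and W.~Wang \cite{WW} in the present generality. Later work concerns uniqueness \cite{LTX,WWZ} and strong solutions. The latter are obtained by Ginzburg--Landau approximation in \cite{FHM} and by quasilinear parabolic theory in \cite{HP,HLiW}.

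Fix $b\in\Sp$, and let $H^1_b$ be the set of maps $n:\R^2\to\Sp$ with $n-b\in H^1$. Put
\[
u=(v,\na n),\qquad E=\int_{\R^2}\Big(\frac\rho2|v|^2+W(n,\na n)\Big)dx .
\]
A \emph{global weak solution} is a pair $(v,n)$ with the following properties: $|n|=1$; $(v,n-b)$ is weakly continuous from $[0,\infty)$ to $L^2\times H^1$; $E$ is bounded; $\na v,N\in L^2(\R^2\times(0,\infty))$; and \eqref{EL} holds in distributions, with $n\times h$ read as $\pa_i(n\times W_{\xi_i})-\pa_in\times W_{\xi_i}-n\times W_y$. A point $(x,T)$ is \emph{regular} if $u$ and each of its spatial derivatives are bounded on some cylinder $B_r(x)\times(T-r^2,T)$. Otherwise it is \emph{singular}.

We prove the main theorem of \cite{WW}, Theorem 1.2 there, in the following form.

\begin{theorem}\label{main}
Assume \eqref{parodi} and \eqref{beta}. There is $\epsilon_0>0$, depending only on the Frank constants, with the following property. For any $(v_0,n_0)\in L^2\times H^1_b$ with $\na\cdot v_0=0$, the system \eqref{EL} has a global weak solution with these initial data which is smooth in $\R^2\times((0,\infty)\setminus\{T_l\}_{l=1}^L)$, where $0\le L\le E(0)/(a\epsilon_0)$. A point $(x,T_l)$ is singular if and only if
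\begin{equation}\label{conc}
\limsup_{t\uparrow T_l}\int_{B_R(x)}\big(|\na n|^2+|v|^2\big)(\cdot,t)>\epsilon_0\qquad\text{for all }R>0,
\end{equation}
and this remains true if $|v|^2$ is omitted. Moreover, for each $l$,
\begin{equation}\label{concsup}
\limsup_{t\uparrow T_l}\ \sup_{x\in\R^2}\int_{B_R(x)}|\na n|^2(\cdot,t)>\epsilon_0\qquad\text{for all }R>0 .
\end{equation}
\end{theorem}

By monotonicity in $R$, it makes no difference to restrict \eqref{conc} to $R\le R_0$, as \cite{WW} does.

The proof in \cite{WW} first develops a well-posedness theory for smooth data, with mollifier commutators, uniqueness and a Beale--Kato--Majda criterion. It then approximates the data by smooth sphere-valued maps, proves a local energy inequality to get a uniform lifespan, and derives a further series of higher order estimates. Two observations allow us to shorten this.

First, the second order part of the tangential molecular field can be written with symmetric, positive definite coefficients (Lemma \ref{lem:h}). The constraint $|n|=1$ can then be dropped and recovered at the end. A plain Galerkin scheme applies, and every parabolic estimate we need for $u$ is a case of one linear estimate (Lemma \ref{lem:lin}). Applied to the solution minus the low frequencies of its data, that estimate gives existence directly in $L^2\times H^1$. Applied to derivatives, it gives both smoothness and local regularity.

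Second, the global energy law already controls $\na v$ and the tangential molecular field in $L^2$. Passing from there to $\na^2n$ requires only an elliptic estimate at each fixed time. So no local energy inequality is needed to keep the energy from concentrating. Uniqueness, the logarithmic Sobolev inequality and the density of smooth sphere-valued maps are not needed either.

Several ideas are borrowed. Restarting after a loss of energy is Struwe's scheme \cite{St}. The form of the Leslie stress in Lemma \ref{lem:leslie} comes from \cite{WZZ,WW}. Solving off the target and verifying the constraint afterwards goes back to Eells and Sampson \cite{ES}, and is done for liquid crystals in \cite{WZZ,HP}. Splitting critical data into a smooth part and a small part is a standard device for the Navier--Stokes equations \cite[Chapter 5]{BCD}. Lemma \ref{lem:small} is a fixed-time version of estimates in \cite{HX,WW}. For equal Frank constants, a local regularity theorem was proved by other means in \cite{HLW}.

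\begin{remark}
The argument in \cite{WW} yields concentration with a supremum over the centre, as in \eqref{concsup}, while the statement there is pointwise, as in \eqref{conc}. We prove both. We do not claim that the singular points are finite in number or that the centres in \eqref{concsup} stay bounded; neither is proved in \cite{WW}. The local well-posedness theorem in dimensions two and three \cite[Theorem 1.1]{WW} is not used or reproved here.
\end{remark}

Section 2 contains the energy law and the parabolic form of the system. In Section 3 we construct local solutions and give a blow-up criterion. Theorem \ref{main} is proved in Section 4.

\section{Basic energy-dissipation law}

Let $\mu_1=1/\gamma_1$, $\mu_2=-\gamma_2/\gamma_1$, $P=P(y)=I-y\otimes y$ and $\hat h=P(n)h$. The norm of $L^2(\R^2)$ is written $\|\cdot\|$. By an \emph{$H^\infty$-solution} on a time interval $J$ we mean a solution with $(v,n-b)\in C^1(J;H^j)$ for all $j$. Differentiating the equations in time shows that such a solution is smooth in $(x,t)$.

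\begin{proposition}\label{prop:energy}
Every $H^\infty$-solution of \eqref{EL} satisfies
\begin{equation}\label{energy}
\frac{dE}{dt}+\nu\|\na v\|^2+\mu_1\|\hat h\|^2\le0 .
\end{equation}
\end{proposition}

We first isolate the algebra of the Leslie stress. For a $2\times2$ matrix $X$, let $X^s$ be its trace-free symmetric part and $X^a$ its antisymmetric part. For $y\in\Sp$ define linear maps $\cA(y)$ and $\cB(y)$ by
\begin{align*}
\cA X:Y&=\nu X:Y+\beta_1(y\cdot X^sy)(y\cdot Y^sy)+\beta_2X^s:Y^s+\beta_3X^sy\cdot Y^sy,\\
\cB X&=\mu_2PX^sy-X^ay\in\R^3 ,
\end{align*}
and let $\cB^*$ be the adjoint of $\cB$. In equations, all such coefficients are evaluated at $y=n$.

\begin{lemma}\label{lem:leslie}
We have
\begin{equation}\label{AB}
\cA X:X\ge\nu|X|^2,\qquad y\cdot\cB X=0 .
\end{equation}
If $|n|=1$ and $\na\cdot v=0$, the last equation of \eqref{EL} is equivalent to
\begin{equation}\label{director}
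n_t+v\cdot\na n=\mu_1\hat h+\cB\na v .
\end{equation}
When it holds, $\nu\na v+\sigma^L$ and $\cA\na v-\cB^*\hat h$ differ by a multiple of the $2\times2$ identity.
\end{lemma}

\begin{proof}
The square of $X^s$ is $\frac12|X^s|^2$ times the $2\times2$ identity. Hence $\frac12|X^s|^2\ge|X^sy|^2\ge(y\cdot X^sy)^2$, and \eqref{beta} gives the first part of \eqref{AB}. The second is clear.

Since $N\perp n$, the last equation of \eqref{EL} says that $N=\mu_1\hat h+\mu_2PDn$, which is \eqref{director}. For trace-free $Y$, \eqref{parodi} gives
\begin{align*}
\sigma^L:Y={}&\alpha_1(n\cdot Dn)(n\cdot Y^sn)+\alpha_4D:Y^s+(\alpha_5+\alpha_6)Dn\cdot Y^sn\\
&+\gamma_2N\cdot Y^sn+(\gamma_1N+\gamma_2Dn)\cdot Y^an .
\end{align*}
After inserting $N$, the second line becomes $-\hat h\cdot\cB Y-(\gamma_2^2/\gamma_1)PDn\cdot Y^sn$. Therefore $(\nu\na v+\sigma^L):Y=(\cA\na v-\cB^*\hat h):Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
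The chain rule gives $\pa_i\sigma^E_{ij}=-\hat h\cdot\pa_jn-\pa_jW$. By Lemma \ref{lem:leslie},
\begin{align*}
\frac d{dt}\int\frac\rho2|v|^2&=-\int\cA\na v:\na v+\int\hat h\cdot(\cB\na v-v\cdot\na n),\\
\frac d{dt}\int W=-\int\hat h\cdot n_t&=-\mu_1\|\hat h\|^2-\int\hat h\cdot(\cB\na v-v\cdot\na n).
\end{align*}
Add these identities and use \eqref{AB}.
\end{proof}

The next decomposition removes the degeneracy of the projection in $\hat h$.

\begin{lemma}\label{lem:h}
There are $3\times3$ matrices $M_{ij}(y)$ and a quadratic map $\xi\mapsto Q(y,\xi)\in\R^3$, smooth in $y\in\Sp$, such that every smooth $\Sp$-valued map $n$ satisfies
\[
\hat h=\cL n+Q(n,\na n),\qquad\text{where}\quad \cL m:=M_{ij}(n)\,\pa_i\pa_jm .
\]
Moreover $y\cdot Q(y,\xi)=2a|\xi|^2$, and
\begin{equation}\label{M}
M_{ij}^T=M_{ji},\qquad \xi_i\cdot M_{ij}\xi_j\ge2a|\xi|^2,\qquad M_{ij}^Ty=2a\delta_{ij}y .
\end{equation}
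\end{lemma}

\begin{proof}
Write $V(y,\xi)=\frac12\xi_i\cdot V_{ij}(y)\xi_j\ge0$ with $V_{ij}^T=V_{ji}$. Then $h=2a\Delta n+V_{ij}\pa_i\pa_jn+q(n,\na n)$, with $q$ quadratic in $\na n$. Differentiating $|n|^2=1$ twice gives $\pa_i\pa_jn=P\pa_i\pa_jn-(\pa_in\cdot\pa_jn)n$. So we may take
\[
M_{ij}=2a\delta_{ij}I+PV_{ij}P,\qquad Q=2a|\xi|^2y+P\big(q-(\xi_i\cdot\xi_j)V_{ij}y\big).\qedhere
\]
\end{proof}

We now extend the coefficients to all $y\in\R^3$. Fix $\chi\in C_c^\infty((0,\infty))$ with $0\le\chi\le1$ and $\chi(1)=1$. Apply the rule $f(y):=\chi(|y|)f(y/|y|)$ to $\cA-\nu I$, to $\cB$, to $M_{ij}-2a\delta_{ij}I$, and to the coefficients of the quadratic maps $Q$ and $\sigma^E$. All coefficients are now smooth and bounded, with bounded derivatives. Properties \eqref{AB} and \eqref{M} hold for every $y\in\R^3$, and
\begin{equation}\label{Qn}
y\cdot Q(y,\xi)=2a\chi(|y|)|y|\,|\xi|^2 .
\end{equation}
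Put $F=\mu_1Q-v\cdot\na n$ and $G=\sigma^E-\rho v\otimes v-\cB^*Q$. Both are quadratic forms in $u$ with coefficients depending on $n$. By Lemmas \ref{lem:leslie} and \ref{lem:h}, when $|n|=1$ the system \eqref{EL} is equivalent, up to a change of pressure, to
\begin{equation}\label{ext}
\left\{
\begin{aligned}
&\rho v_t+\na p=\na\cdot S,\qquad S:=\cA\na v-\cB^*\cL n+G,\qquad \na\cdot v=0,\\
&n_t=\mu_1\cL n+\cB\na v+F .
\end{aligned}\right.
\end{equation}
This system makes sense for $\R^3$-valued $n$. Its pressure is taken to be $p=\Delta^{-1}\pa_i\pa_jS_{ij}$.

\section{Local existence and blow-up criterion}

The letters $c,C$ denote positive constants depending only on the coefficients. We use the Sobolev and Ladyzhenskaya inequalities on $\R^2$,
\begin{equation}\label{sob}
\|f\|\le C\|\na f\|_{L^1},\qquad \|f\|_{L^4}^2\le C\|f\|\,\|\na f\| .
\end{equation}
Let $\Pi_K$ be the orthogonal projection onto functions whose Fourier transform is supported in $[-K,K]^2$. By M.~Riesz's theorem on the Hilbert transform, applied in each variable, $\Pi_K$ is bounded on $L^q(\R^2)$ uniformly in $K$, for each $1<q<\infty$; see \cite{Gr}.

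\subsection{Approximate system and energy estimates}

For $\Pi=\Pi_K$ or $\Pi=I$, consider $\Pi$-invariant pairs $(v,n-b)$ solving
\begin{equation}\label{app}
\left\{
\begin{aligned}
&\rho v_t+\na p=\Pi\na\cdot(\cA\na v-\cB^*\Pi\cL n+G),\qquad\na\cdot v=0,\\
&n_t=\Pi(\mu_1\cL n+\cB\na v+F).
\end{aligned}\right.
\end{equation}
For $\Pi=I$ this is \eqref{ext}. We treat a global and a local setting together:
\begin{itemize}
\item[(G)] $U=\R^2$, $\phi\equiv1$, and $\Pi=\Pi_K$ or $\Pi=I$;
\item[(L)] $U$ is a disc, $\phi\in C_c^\infty(U)$ with $0\le\phi\le1$, and $\Pi=I$.
\end{itemize}
Let $(v,n)$ be an $H^\infty$-solution of \eqref{app}, and put
\[
\Lambda(t)=\int_U\big(|\na u|^2+|u|^4\big)dx .
\]
In both settings $\|n_t\|_{L^2(U)}^2\le C\Lambda$. In the next lemma the coefficients are evaluated at this $n$.

\begin{lemma}\label{lem:lin}
Let $w,m$ be $\Pi$-invariant and $C^1$ in time with values in every $H^j$, and put $\omega=|\na\phi|+\phi|\na n|$. Then
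\begin{equation}\label{ell}
\|\phi\na^2m\|\le C\|\phi\Pi\cL m\|+C\|\omega\na m\| .
\end{equation}
Suppose in addition that $\na\cdot w=0$ and that, for some $f,g,\pi$ with values in $H^1$,
\begin{equation}\label{lin}
\rho w_t+\na\pi=\Pi\na\cdot(\cA\na w-\cB^*\Pi\cL m+g),\qquad m_t=\Pi(\mu_1\cL m+\cB\na w+f).
\end{equation}
Put $z=(w,\na m)$ and $\cE=\frac12\int\phi^2(\rho|w|^2+\pa_im\cdot M_{ij}\pa_jm)$, which is comparable to $\|\phi z\|^2$. Then
\begin{equation}\label{key}
\frac{d\cE}{dt}+c\|\na(\phi z)\|^2\le C\Lambda\cE+C\|\phi(f,g)\|^2+C\big\||\na\phi|z\big\|^2+\int\pi\,w\cdot\na\phi^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=\Pi\cL m$. In both settings $\Pi$ is an orthogonal projection which commutes with derivatives and with $\phi$. Two integrations by parts therefore give
\[
\int\phi^2\ell\cdot\Delta m=\int\phi^2\cL m\cdot\Delta m
\ge\int\phi^2\,\pa_i\pa_lm\cdot M_{ij}\pa_j\pa_lm-C\int\phi\,\omega|\na m||\na^2m| .
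\]
With \eqref{M} this proves \eqref{ell}.

Test the first equation of \eqref{lin} with $\phi^2w$, and use the second to differentiate the elastic part of $\cE$. By the symmetry in \eqref{M},
\begin{align*}
\frac{d\cE}{dt}\le{}&-\int\phi^2(\cA\na w-\cB^*\ell+g):\na w-\int\phi^2\ell\cdot(\mu_1\ell+\cB\na w+f)+\int\pi\,w\cdot\na\phi^2\\
&+C\int\phi\,\omega|z|\big(|\na w|+|\ell|+|g|+|m_t|\big)+C\int|n_t||\phi z|^2 .
\end{align*}
The two terms containing $\cB$ cancel. Also $\|\phi m_t\|\le C\|\phi(\ell,\na w,f)\|$. Using \eqref{AB}, Young's inequality and \eqref{ell}, we obtain \eqref{key} with $C\Lambda\cE$ replaced by
\[
C\int\big(|n_t|+|\na n|^2\big)|\phi z|^2\le C\Lambda^{1/2}\|\phi z\|_{L^4}^2\le C\Lambda^{1/2}\|\phi z\|\,\|\na(\phi z)\| .
\]
One more use of Young's inequality finishes the proof.
\end{proof}

We apply the lemma first to derivatives. For a fixed final time $T<\infty$, write
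\[
\|u\|_{X^k(U,s)}=\|u\|_{L^\infty(s,T;H^k(U))}+\|u\|_{L^2(s,T;H^{k+1}(U))} .
\]

\begin{proposition}\label{prop:reg}
Let $(v,n)$ be an $H^\infty$-solution of \eqref{app} on $[t_0,T)$ with $\|u\|_{X^0(U,t_0)}\le\Gamma$. In setting {\rm(G)}, let $U'=\R^2$. In setting {\rm(L)}, let $U'\Subset U$ be a disc, and assume also that the norm of $S$ in $L^2(t_0,T;L^1(\R^2)+L^2(\R^2))$ is at most $\Gamma$. Then for all $k\ge1$ and $\tau\in(t_0,T)$,
\[
\|u\|_{X^k(U',\tau)}\le C(k,\Gamma,U,U',t_0,\tau,T),
\]
with a constant independent of $K$. One may take $\tau=t_0$ if the constant is also allowed to depend on a bound for $\|u(t_0)\|_{H^k(U)}$.
\end{proposition}

\begin{proof}
Assume that $\|u\|_{X^{k-1}(U,t_0)}\le\Gamma$, and let $C'$ denote constants depending on $k,\Gamma,U,U'$ and $T-t_0$. We will show that
\begin{equation}\label{step}
\|u\|_{X^k(U',s)}\le C'\big(1+\|u(s)\|_{H^k(U)}\big),\qquad t_0\le s<T .
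\end{equation}
Here we can take $s=t_0$, or a time $s\in(t_0,\tau)$ at which $\|u(s)\|^2_{H^k(U)}\le\Gamma^2/(\tau-t_0)$. The proposition then follows by induction on $k$, using finitely many intermediate discs and times.

\smallskip\noindent\textbf{Step 1.} Products.
By the Ladyzhenskaya and Sobolev inequalities on $U$, the following bounds hold on $U\times(t_0,T)$:
\begin{equation}\label{Lq}
\|\na^ju\|_{L^4}\le C'\quad(j\le k-1),\qquad \|\na^ju\|_{L^q}\le C'(q)\quad(j\le k-2,\ 2\le q<\infty).
\end{equation}
In particular $\int_{t_0}^T\Lambda\,dt\le C'$. A \emph{monomial of weight $d$} is a bounded function times a product $\na^{j_1}u\cdots\na^{j_r}u$ with $r\ge2$ and $\sum(j_i+1)=d$. We claim that every monomial of weight at most $k+2$ is bounded by $C'$ in $L^2(U\times(t_0,T))$, with two exceptions, both of weight $k+2$:
\[
u\,\na^ku,\qquad\text{and}\qquad u^3\ \text{ when }k=1 .
\]
Indeed, in any other monomial all $j_i\le k-1$. If $r=2$, put both factors in $L^4$. If $r\ge3$, then $k\ge2$, and at most one factor has order $k-1$, since otherwise the weight is at least $2k+1>k+2$. Put a factor of highest order in $L^4$ and the others in $L^{4(r-1)}$.

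\smallskip\noindent\textbf{Step 2.} The differentiated system.
In setting (L), choose $\phi=1$ on $U'$. For $|\alpha|=k$, the functions $(w,m,\pi)=\pa^\alpha(v,n,p)$ solve \eqref{lin}. By Leibniz' rule, $f$ and $g$ are sums of monomials of weight $k+2$. If $\Pi=\Pi_K$, some terms of $g$ have $\Pi_K$ acting on a group of factors. This does not affect the estimates, because we bound these terms by H\"older's inequality with exponents in $[2,\infty)$, and $\Pi_K$ is uniformly bounded on those spaces.

Let $Z=\phi\na^ku$, and let $\cE$, comparable to $\|Z\|^2$, be the sum of the energies over $|\alpha|=k$. By \eqref{sob}, the squared $L^2$ norms of $\phi$ times the exceptional monomials are bounded by constant multiples of
\begin{align*}
\|u\|_{L^4(U)}^2\|Z\|_{L^4}^2&\le C\Lambda^{1/2}\|Z\|\,\|\na Z\|,\\
\big\|\phi|u|^3\big\|^2\le C\big\|\na(\phi|u|^3)\big\|_{L^1}^2&\le C'\Lambda\big(\|Z\|^2+1\big)\qquad(k=1).
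\end{align*}
The term $\||\na\phi|z\|^2$ in \eqref{key} is at most $C'\|u\|_{H^k(U)}^2$, whose time integral is at most $C'$.

\smallskip\noindent\textbf{Step 3.} The pressure.
The last term of \eqref{key} vanishes in setting (G). In setting (L), take a disc $U''\Subset U$ containing the support of $\phi$. Since $w\cdot\na\phi^2=2\phi w\cdot\na\phi$, one integration by parts gives
\[
\Big|\int\pa^\alpha p\ w\cdot\na\phi^2\Big|\le C'\|p\|_{H^{k-1}(U'')}\|Z\|_{H^1} .
\]
Split $S=\zeta S+(1-\zeta)S$, where $\zeta\in C_c^\infty(U)$ equals $1$ near $\overline{U''}$. The operator $\Delta^{-1}\pa_i\pa_j$ is bounded on $H^{k-1}$, and away from the origin its kernel is smooth and homogeneous of degree $-2$. Hence
\[
\|p\|_{H^{k-1}(U'')}\le C'\big(\|S\|_{H^{k-1}(U)}+\|S\|_{L^1(\R^2)+L^2(\R^2)}\big).
\]
The derivatives of $S$ of order at most $k-1$ consist of bounded multiples of $\na^ju$ with $j\le k$, and of monomials of weight at most $k+1$. By Step 1, the right side is bounded by $C'$ in $L^2(t_0,T)$.

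Summing \eqref{key} over $\alpha$ and using Young's inequality, we arrive at
\[
\frac{d\cE}{dt}+\frac c2\|\na Z\|^2\le C'(1+\Lambda)\cE+\Psi(t),\qquad\int_{t_0}^T(\Lambda+\Psi)\,dt\le C' .
\]
Gronwall's inequality gives \eqref{step}.
\end{proof}

\subsection{Existence}

A \emph{local solution on $[0,T)$} is an $H^\infty$-solution of \eqref{EL} on $(0,T)$, with $|n|=1$, such that $(v,n-b)\in C([0,T);L^2\times H^1)$. Its energy is continuous at $t=0$, so \eqref{energy} may be integrated from $0$.

\begin{proposition}\label{prop:local}
For $(v_0,n_0)\in L^2\times H^1_b$ with $\na\cdot v_0=0$, there is a local solution with these data on some interval $[0,T)$. If $(v_0,n_0-b)$ lies in every $H^j$, this is an $H^\infty$-solution on $[0,T)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Approximate solutions.
Take $\Pi=\Pi_K$ in \eqref{app} and eliminate $p$ with the Leray projection. All Sobolev norms are equivalent on the range of $\Pi_K$. So we obtain an ordinary differential equation for $(v,n-b)$ in a closed subspace of $L^2$, whose right side is Lipschitz on bounded sets. Its solution with data $\Pi_K(v_0,n_0-b)$ exists as long as the $L^2$ norm stays bounded.

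\smallskip\noindent\textbf{Step 2.} A uniform lifespan.
Let $K\ge K_0$, $u_0=(v_0,\na n_0)$, and
\[
(\bar v,\bar m)=\Pi_{K_0}(v_0,n_0-b),\qquad \bar u=\Pi_{K_0}u_0,\qquad\bar\Lambda=1+\|\na\bar u\|^2+\|\bar u\|_{L^4}^4 .
\]
Then $(w,m)=(v-\bar v,\,n-b-\bar m)$ solves \eqref{lin} with
\[
f=F+\mu_1\cL\bar m+\cB\na\bar v,\qquad g=G+\cA\na\bar v-\cB^*\Pi\cL\bar m .
\]
We use setting (G). Here $z=u-\bar u$, so \eqref{sob} gives
\[
\|(f,g)\|^2+\|u\|_{L^4}^4\le C\big(\cE\|\na z\|^2+\bar\Lambda\big),\qquad \Lambda\le C(1+\cE)\|\na z\|^2+C\bar\Lambda .
\]
Thus \eqref{key} becomes
\[
\frac{d\cE}{dt}+c\|\na z\|^2\le C(1+\cE)\big(\cE\|\na z\|^2+\bar\Lambda\big).
\]
Consequently there are $\delta,C_1>0$, depending only on the coefficients, such that
\begin{equation}\label{rel}
\cE(t)+\frac c2\int_0^t\|\na z\|^2\le C_1\|u_0-\bar u\|^2+C_1\bar\Lambda t
\end{equation}
as long as $\cE\le\delta$. Choose $K_0$ so large that $C_1\|u_0-\bar u\|^2\le\delta/2$, and put $T=\delta/(2C_1\bar\Lambda)$. By continuity, \eqref{rel} holds for all $t<T$ in the interval of existence. It bounds $u$ in $L^\infty L^2\cap L^2H^1$ and $\Lambda$ in $L^1$, uniformly in $K$. Since $\|n_t\|^2\le C\Lambda$, it also gives $\|n(t)-n(0)\|\le C'\sqrt t$ with $C'$ independent of $K$. So all the approximate solutions exist on $[0,T)$.

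\smallskip\noindent\textbf{Step 3.} The limit.
By Proposition \ref{prop:reg}, $(v,n-b)$ is bounded in $L^\infty(\tau,T;H^j)$ uniformly in $K$, for every $j$ and $\tau>0$. By \eqref{app}, so is its time derivative. If the data lie in every $H^j$, we may take $\tau=0$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $\R^2\times(0,T)$, with all spatial derivatives. The projections disappear in the limit, because $\|(I-\Pi_K)\varphi\|\le K^{-1}\|\na\varphi\|$ and the Leray projection is weakly continuous. The limit solves \eqref{ext} and is locally Lipschitz in time with values in each $H^j$. It is therefore an $H^\infty$-solution on $(0,T)$, and on $[0,T)$ for data in every $H^j$.

The limit satisfies $\int_0^T\Lambda\,dt<\infty$ and $\|n(t)-n_0\|\le C'\sqrt t$. The approximate solutions do not depend on $K_0$, so \eqref{rel} applies for every large $K_0$, on an interval depending on $K_0$. By lower semicontinuity,
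\[
\limsup_{t\downarrow0}\|u(t)-\Pi_{K_0}u_0\|\le C\|u_0-\Pi_{K_0}u_0\| .
\]
Letting $K_0\to\infty$ shows that $u(t)\to u_0$ in $L^2$.

\smallskip\noindent\textbf{Step 4.} The constraint.
The function $\theta=|n|^2-1=2b\cdot(n-b)+|n-b|^2$ lies in $C([0,T);L^2)$ and vanishes at $t=0$. Multiply the equation for $n$ by $2n$. By \eqref{AB}, \eqref{M} and \eqref{Qn},
\[
\theta_t+v\cdot\na\theta-2a\mu_1\Delta\theta=4a\mu_1\big(\chi(|n|)|n|-1\big)|\na n|^2 .
\]
For $r\ge0$ we have $|\chi(r)r-1|\le C|r-1|\le C|r^2-1|$. Testing with $\theta$ therefore gives
\[
\frac d{dt}\|\theta\|^2+4a\mu_1\|\na\theta\|^2\le C\int|\na n|^2\theta^2\le C\Lambda^{1/2}\|\theta\|\,\|\na\theta\| .
\]
So $\frac d{dt}\|\theta\|^2\le C\Lambda\|\theta\|^2$, and $\theta=0$ by Gronwall's inequality. Hence $|n|=1$, and $(v,n)$ solves \eqref{EL}.
\end{proof}

\subsection{Blow-up criterion}

By Zorn's lemma, every local solution extends to a \emph{maximal} one, that is, one with no proper extension as a local solution. This does not require uniqueness.

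\begin{proposition}\label{prop:blow}
If a local solution on $[0,T)$ is maximal and $T<\infty$, then $\int_{t_0}^T\|\na^2n\|^2dt=\infty$ for every $t_0\in(0,T)$.
\end{proposition}

\begin{proof}
Suppose that the integral is finite. Then \eqref{energy} gives $\|u\|_{X^0(\R^2,t_0)}<\infty$. By Proposition \ref{prop:reg} and \eqref{ext}, $(v_t,n_t)$ is bounded in each $H^j$ near $T$. So $(v,n-b)$ has a limit at $T$ in each $H^j$. Proposition \ref{prop:local} continues it as an $H^\infty$-solution past $T$, which contradicts maximality.
\end{proof}

\section{Global existence of weak solutions}

\subsection{A priori regularity estimates}

The constant $\epsilon_0$ comes from an estimate at a fixed time.

\begin{lemma}\label{lem:small}
There is $\epsilon_0>0$, depending only on the Frank constants, with the following property. For a local solution at a time $t>0$, and any disc $B_R=B_R(x)$ with $\int_{B_R}|\na n|^2\le2\epsilon_0$,
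\[
\int_{B_{R/2}}|\na^2n|^2\le C\int_{B_R}\big(|\hat h|^2+R^{-2}|\na n|^2\big).
\]
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(B_R)$ with $0\le\phi\le1$, $\phi=1$ on $B_{R/2}$ and $|\na\phi|\le C/R$. Since $\cL n=\hat h-Q$, inequality \eqref{ell} with $m=n-b$ gives
\[
\|\phi\na^2n\|\le C\|\phi\hat h\|+C\big\||\na\phi|\na n\big\|+C\big\|\phi|\na n|^2\big\| .
\]
By \eqref{sob},
\[
\big\|\phi|\na n|^2\big\|\le C\big\|\na(\phi|\na n|^2)\big\|_{L^1}\le C\sqrt{\epsilon_0}\,\Big(\|\phi\na^2n\|+\big\||\na\phi|\na n\big\|\Big).
\]
These constants involve only $M_{ij}$ and $Q$ on $\Sp$. For small $\epsilon_0$ the second derivatives are absorbed on the left.
\end{proof}

\begin{proposition}\label{prop:sing}
Let $(v,n)$ be a maximal local solution on $[0,T)$, with $T<\infty$.
\begin{itemize}
\item[(i)] A point $(x,T)$ is singular if and only if \eqref{conc} holds at $T$, with or without the term $|v|^2$.
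\item[(ii)] Inequality \eqref{concsup} holds at $T$.
\item[(iii)] As $t\uparrow T$, $(v,n-b)$ converges weakly in $L^2\times H^1$. The limit satisfies $\na\cdot v(T)=0$, $n(T)\in H^1_b$, and $E(T)\le E(0)-a\epsilon_0$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{energy}, $u\in L^\infty(0,T;L^2)$ and $\na v,\hat h\in L^2(\R^2\times(0,T))$. Since $|S|+|n_t|\le C(|\na v|+|\hat h|+|u|^2)$, it follows that
\begin{equation}\label{S}
S,\ n_t\in L^2\big(0,T;L^1(\R^2)+L^2(\R^2)\big).
\end{equation}

(i) Suppose that $\limsup_{t\uparrow T}\int_{B_R(x)}|\na n|^2\le\epsilon_0$ for some $R$. Then Lemma \ref{lem:small} applies at all times in some interval $[t_0,T)$. Integrating it in time gives $\|u\|_{X^0(B_{R/2}(x),t_0)}<\infty$. By \eqref{S} and Proposition \ref{prop:reg} in setting (L), all spatial derivatives of $u$ are bounded on $B_{R/4}(x)\times[t_0,T)$. So $(x,T)$ is regular. Conversely, at a regular point $u$ is bounded, so the upper limit in \eqref{conc} is $O(R^2)$ and \eqref{conc} fails.

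(ii) If \eqref{concsup} fails for some $R$, then Lemma \ref{lem:small} applies to every disc of radius $R$ at all times in some interval $[t_0,T)$. Summing over the centres in $\frac R2\mathbb Z^2$ gives
\[
\|\na^2n\|^2\le C\big(\|\hat h\|^2+R^{-2}\|\na n\|^2\big).
\]
The right side is integrable in time, which contradicts Proposition \ref{prop:blow}.

(iii) Since $L^1(\R^2)\subset H^{-2}$, \eqref{S} and \eqref{ext} give $(v_t,n_t)\in L^2(0,T;H^{-3})$. So $(v,n-b)$ converges in $H^{-3}$ as $t\uparrow T$. It is bounded in $L^2\times H^1$, because $\|n-b\|_{H^1}\le C(\|n-b\|_{H^{-3}}+\|\na n\|)$. It therefore converges weakly in that space. The limit velocity is divergence free, and $|n(T)|=1$ by Rellich's theorem.

By (ii) there are $t_i\uparrow T$ and points $x_i$ with $\int_{B_{1/i}(x_i)}|\na n(t_i)|^2>\epsilon_0$. Passing to a subsequence, we may assume that $n(t_i)\to n(T)$ almost everywhere. Let $\eta_i$ be the indicator function of $\R^2\setminus B_{1/i}(x_i)$. Write the energy density as $|\Theta(n)u|^2$, where $\Theta$ is a continuous symmetric matrix function on $\Sp$. The removed discs have area tending to zero, so dominated convergence gives $\eta_i\Theta(n(t_i))\varphi\to\Theta(n(T))\varphi$ in $L^2$ for every $\varphi\in L^2$. Hence $\eta_i\Theta(n(t_i))u(t_i)$ converges weakly to $\Theta(n(T))u(T)$. Since $W\ge a|\na n|^2$,
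\[
E(T)\le\liminf_{i\to\infty}\big\|\eta_i\Theta(n(t_i))u(t_i)\big\|^2\le\liminf_{i\to\infty}E(t_i)-a\epsilon_0\le E(0)-a\epsilon_0 .\qedhere
\]
\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{main}]
Take a maximal local solution with data $(v_0,n_0)$, defined on $[0,T_1)$. If $T_1<\infty$, Proposition \ref{prop:sing}(iii) provides new data at $T_1$ in the same class, with energy at most $E(0)-a\epsilon_0$. Take a maximal local solution starting from these data, and repeat. The energy is nonnegative, so after $L\le E(0)/(a\epsilon_0)$ restarts we reach a solution that exists for all later times.

The resulting pair $(v,n)$ is smooth for $t\notin\{0,T_1,\dots,T_L\}$, and $(v,n-b)$ is weakly continuous in $L^2\times H^1$ on $[0,\infty)$. By \eqref{energy}, $E$ is bounded, and $\na v$, $\hat h$ and $N=\mu_1\hat h+\mu_2PDn$ lie in $L^2(\R^2\times(0,\infty))$. So the stresses, and all other terms in the weak formulation, are locally integrable across the times $T_l$. When we integrate by parts in time on each smooth interval and add, the boundary terms at $T_l$ cancel by weak continuity. Thus $(v,n)$ is a global weak solution. The assertions \eqref{conc} and \eqref{concsup} are parts (i) and (ii) of Proposition \ref{prop:sing}.
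\end{proof}

\begin{remark}
The Leslie coefficients enter the argument only through Lemma \ref{lem:leslie}. Any smooth $\cA$ and $\cB$ satisfying \eqref{AB} would serve equally well. The choice $\cA=\nu I$, $\cB=0$ gives the system studied by Hong and Xin \cite{HX}.
\end{remark}

\end{document}
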